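\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frqq}{\mathfrak{q}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
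\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{A K\"ahler identity for Dirac cohomology and Lie algebra cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Pand\v zi\'c and Renard proved that for an admissible unitary module of a group of hermitian type, and a $\theta$-stable parabolic subalgebra $\frl\oplus\fru$ with $\frl\subset\frk$ and $\fru\supset\frp^+$, Dirac cohomology, $\bar\fru$-cohomology and $\fru$-homology have the same harmonic representatives. We give a short, self-contained proof. It rests on one commutator identity, analogous to the K\"ahler identities, and needs neither relative Dirac operators nor Dirac cohomology in stages.
\end{abstract}

\maketitle

\section{Introduction}

Hodge theory has been a tool for computing nilpotent Lie algebra cohomology since Kostant's paper \cite{K1}. For a finite-dimensional module, the coboundary $d$ and the boundary $\del$ are adjoint. The kernel of $d+\del$ therefore represents both cohomology and homology. Much later, Kostant extended Parthasarathy's Dirac operator \cite{P} to a cubic Dirac operator $D$, which for a Levi subalgebra is essentially $d+\del$ \cite{K2}, \cite{K3}. Vogan's Dirac cohomology $\Ker D/(\Ker D\cap\im D)$ is defined for every module \cite{HP1}, \cite{K4}, and one can ask when it still agrees with the cohomology of $d$ and the homology of $\del$.

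The main theorem of Huang, Pand\v zi\'c and Renard \cite{HPR} gives an answer for unitary modules. Let $(\frg,\frk)$ be a hermitian symmetric pair, and let $\frqq=\frl\oplus\fru$ be a $\theta$-stable parabolic subalgebra with $\frl\subset\frk$ and $\fru\supset\frp^+$. The theorem says that for every admissible unitary $(\frg,K)$-module $V$,
\[
H_D(\frg,\frl;V)\cong H^\cdot(\bar\fru,V)\otimes\bbC_{-\rho(\fru)}
\cong H_\cdot(\fru,V)\otimes\bbC_{-\rho(\fru)},
\]
that $d$ and $\del$ have Hodge decompositions, and that a single space of harmonic elements represents all three cohomologies. These are Theorems 7.2, 7.3 and 7.8 of \cite{HPR}; the case $\frl=\frk$ is Theorem 4.7 there. (We use the numbering of the March 2005 arXiv version.) Our purpose is to give a simpler proof of the whole statement.

If $\frl=\frk$, then $\del=-d^*$ and the classical argument applies. The difficulty lies in the general case, where $d$ and $\del$ need not be adjoint up to a scalar and $D$ need not be normal. The proof in \cite{HPR} treats the pairs $(\frg,\frk)$ and $(\frk,\frl)$ separately and then combines them. It splits $D$ into two anticommuting Dirac operators, proves that Dirac cohomology can be computed in stages, and follows the two halves of $D(\frk,\frl)$ through a diagonal embedding to obtain two supercommuting copies of $\frg\frl(1,1)$. See also \cite[Chapter 9]{HP2}. We know of no other approach to the general case. The argument for $\frl=\frk$ has been carried over to other settings in \cite{A}, \cite{HW} and \cite{X}. Huang and Xiao \cite{HX} obtained the isomorphism for a different class of modules, the simple highest weight modules, by Kazhdan--Lusztig theory.

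We work with the pair $(\frg,\frl)$ only. Let $R$ be the \emph{derivation} of $\ext\fru$ which extends the Cartan involution. Comparing terms shows that
\[
[R,d]=\del^*,\qquad [R,\del]=-d^*.
\]
Thus $R$ plays the part of the dual Lefschetz operator on a K\"ahler manifold. As in that setting, it follows at once that $d$, $\del$ and $D/2$ have the same Laplacian. One argument of a few lines then computes the cohomology of all three operators.

The inner product and the Laplacian used here are those of \cite{HPR}, and the equality of the Laplacians of $d$ and $\del$ is proved there by the route described above. What we add is the identity for $R$, which we have not seen in the literature, and the treatment of $D$ on the same footing as the two differentials. The way we use the identity is borrowed from K\"ahler geometry \cite[Chapter 0, \S7]{GH}. K\"ahler identities for other Lie algebra complexes appear in \cite[Chapter II, \S4]{BW} and \cite{FGZ}. Beyond standard structure theory, the proof quotes only Kostant's formula for $D^2$, and Remark \ref{direct} shows how to do without it.

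Section 2 fixes the notation and recalls, with proof, why $D$ is a multiple of $d+\del$. The K\"ahler identity is in Section 3 and the theorem is in Section 4. Section 5, which is not needed for the proof, shows that neither admissibility nor the condition $\fru\supset\frp^+$ can be omitted.

\section{The cubic Dirac operator and the two differentials}

Let $G$ be a connected semisimple Lie group with finite center, with Cartan involution $\theta$ and maximal compact subgroup $K$. We write $\frg=\frk\oplus\frp$ for the complexified Cartan decomposition, $B$ for the Killing form, and $X\mapsto\bar X$ for conjugation with respect to the Lie algebra of $G$. We assume that $G$ is of hermitian type, so that $\frp=\frp^+\oplus\frp^-$, where $\frp^\pm$ are conjugate, abelian and $K$-stable. We fix a $\theta$-stable parabolic subalgebra $\frqq=\frl\oplus\fru$ with
\[
\frl\subset\frk,\qquad \frp^+\subset\fru .
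\]
Then $\fru=(\fru\cap\frk)\oplus\frp^+$, and $\frs=\fru\oplus\bar\fru$ is the orthogonal complement of $\frl$. We write $\{x,y\}=xy+yx$.

The algebra $\frl$ contains a compact Cartan subalgebra $\frt$ of $\frg$. The form $-B(X,\theta\bar Y)$ is positive definite. So $\fru$ has a basis of root vectors $e_1,\dots,e_n$ such that the vectors $f_i=-\theta\bar e_i$ form the $B$-dual basis of $\bar\fru$. Define signs $\sigma_i$ and constants $c_{ijk}$ by
\[
\theta e_i=\sigma_ie_i,\qquad [f_i,f_j]=\sum_k c_{ijk}f_k .
\]
Conjugating, we get $\theta f_i=\sigma_if_i$ and $[e_j,e_i]=\sum_k\bar c_{ijk}e_k$.

Give $\ext\fru$ the inner product in which the increasing monomials in the $e_i$ are orthonormal. Let $\eps_i$ be exterior multiplication by $e_i$. Its adjoint $\iota_i$ is contraction with $f_i$, and $\{\eps_i,\iota_j\}=\delta_{ij}$. Put
\[
c=-\frac12\sum_{i,j,k}c_{ijk}\,\eps_i\eps_j\iota_k,
\qquad\text{so that}\qquad
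c^*=-\frac12\sum_{i,j,k}\bar c_{ijk}\,\eps_k\iota_j\iota_i .
\]

Let $V$ be a $(\frg,K)$-module and let $M=V\otimes\ext\fru$. Elements of $\frg$ act on the first factor, $\eps_i$ and $\iota_i$ act on the second, and we omit the tensor signs between them. Since $B$ identifies $\fru$ with the dual of $\bar\fru$, the space $M$ carries both the Chevalley--Eilenberg coboundary $d$ of $\bar\fru$ and the boundary $\del$ of $\fru$. In our bases they are
\begin{equation}\label{diff}
d=\sum_i f_i\eps_i+c,\qquad \del=\sum_i e_i\iota_i+c^* .
\end{equation}
Both have square zero and commute with the tensor product action of $\frl$ on $M$. They define $H^\cdot(\bar\fru,V)$ and $H_\cdot(\fru,V)$.

Let $C(\frs)$ be the Clifford algebra with relations $\{X,Y\}=2B(X,Y)$, identified with $\ext\frs$ by antisymmetrization. Its spin module is $S=\ext\fru$, with $e_i$ acting by $\sqrt2\,\eps_i$ and $f_i$ by $\sqrt2\,\iota_i$. For dual bases $(Z_r)$ and $(Z^r)$ of $\frs$, the cubic Dirac operator is
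\[
D=\sum_r Z^r\otimes Z_r-\frac1{12}\sum_{r,s,t}B([Z^r,Z^s],Z^t)\,1\otimes Z_r\wedge Z_s\wedge Z_t
\ \in\ U(\frg)\otimes C(\frs).
\]
It acts on $V\otimes S=M$, and $H_D(\frg,\frl;V)=\Ker D/(\Ker D\cap\im D)$. Here $X\in\frl$ acts by $X_\Delta=X\otimes1+1\otimes\alpha(X)$, where $\alpha(X)\in\ext^2\frs$ is determined by $[\alpha(X),Y]=[X,Y]$ for $Y\in\frs$. Let $\rho(\fru)$ be the character $X\mapsto\frac12\tr(\ad X|_\fru)$ of $\frl$.

The following lemma is known \cite{K3}, \cite[Proposition 3.2]{HPR}.

\begin{lemma}\label{dirac}
(a) On $M$ we have $D=\sqrt2\,(d+\del)$.

(b) For $X\in\frl$, the element $\alpha(X)$ acts on $\ext\fru$ as $\ad X-\rho(\fru)(X)$.
\end{lemma}

\begin{proof}
(a) Use the basis $e_1,\dots,e_n,f_1,\dots,f_n$ of $\frs$. The first sum in $D$ acts as $\sqrt2\sum_i(f_i\eps_i+e_i\iota_i)$. The alternating form $B([X,Y],Z)$ vanishes on $\fru$ and on $\bar\fru$, while $B([f_i,f_j],e_k)=c_{ijk}$ and $B([f_k,e_j],e_i)=\bar c_{ijk}$. Each of the two mixed types occurs in three positions, so the cubic term is
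\[
-\frac14\sum_{i,j,k}\big(c_{ijk}\,e_i\wedge e_j\wedge f_k+\bar c_{ijk}\,e_k\wedge f_j\wedge f_i\big).
\]
If $c_{ijk}\ne0$, the root of $e_k$ is the sum of the roots of $e_i$ and $e_j$, so $k\neq i,j$. The three factors are then pairwise orthogonal, and their wedge product is their Clifford product. Hence the cubic term acts as $\sqrt2\,(c+c^*)$.

(b) The operators $\alpha(X)$ and $\ad X$ have the same commutators with the action of $\frs$ on the simple module $S$, so they differ by a scalar. The first is a sum of commutators and has trace zero. The second has trace $2^n\rho(\fru)(X)$, and $\dim S=2^n$.
\end{proof}

Finally, we recall Kostant's formula \cite[Theorem 2.16]{K2}. If $\Omega_\frg$ and $\Omega_{\frl_\Delta}$ are the Casimir elements of $\frg$ and of $\frl_\Delta=\{X_\Delta:X\in\frl\}$, then
\begin{equation}\label{square}
D^2=\Omega_\frg\otimes1-\Omega_{\frl_\Delta}+\text{constant}.
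\end{equation}

\section{The K\"ahler identity}

From now on $V$ is unitary: it has an inner product for which $X^*=-\bar X$ for all $X\in\frg$. We give $M$ the tensor product inner product. All the operators above then have adjoints. Since $e_i^*=\sigma_if_i$ on $V$, formula \eqref{diff} gives
\begin{equation}\label{adj}
d=\sum_i f_i\eps_i+c,\qquad \del^*=\sum_i\sigma_if_i\eps_i+c .
\end{equation}
To account for the signs, we introduce the self-adjoint operator
\[
R=\sum_i\sigma_i\,\eps_i\iota_i .
\]
It acts by the scalar $p-q$ on $M^{p,q}=V\otimes\ext^p(\fru\cap\frk)\otimes\ext^q\frp^+$.

\begin{prop}\label{kahler}
$[R,d]=\del^*$ and $[R,\del]=-d^*$.
\end{prop}

\begin{proof}
We have $[R,\eps_i]=\sigma_i\eps_i$ and $[R,\iota_i]=-\sigma_i\iota_i$. So commuting with $R$ multiplies $\eps_i\eps_j\iota_k$ by $\sigma_i+\sigma_j-\sigma_k$. Suppose that $c_{ijk}\neq0$. Then $\sigma_k=\sigma_i\sigma_j$. Also, one of $\sigma_i,\sigma_j$ equals $1$, because $\frp^-$ is abelian. Hence $\sigma_i+\sigma_j-\sigma_k=1$, and so $[R,c]=c$.

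Now \eqref{adj} shows that $[R,d]=\del^*$ and $[R,\del^*]=d$. The adjoint of the last equality is $[\del,R]=d^*$.
\end{proof}

\begin{cor}\label{laplace}
Let $\Delta=\{d,d^*\}$, and let $T$ be one of $d$, $\del$, $D/2$ or their adjoints. Then $\{T,T^*\}=\Delta$. Moreover, $\Delta$ commutes with $T$ and with the action of $\frl$.
\end{cor}

\begin{proof}
Each $M^{p,q}$ is stable under $\Omega_\frg\otimes1$ and, since $\frl\subset\frk$, under $\frl_\Delta$. By \eqref{square}, $R$ therefore commutes with $D^2=2\{d,\del\}$. Proposition \ref{kahler} gives
\[
0=[R,\{d,\del\}]=\{\del^*,\del\}-\{d,d^*\},\qquad 0=[R,d^2]=\{\del^*,d\}.
\]
The first equality says that $\{\del,\del^*\}=\Delta$. By the second and its adjoint,
\[
\{D,D^*\}=2\{d+\del,\,d^*+\del^*\}=2\{d,d^*\}+2\{\del,\del^*\}=4\Delta .
\]
Next, $d\Delta=dd^*d=\Delta d$ and $\del\Delta=\del\del^*\del=\Delta\del$. So the self-adjoint operator $\Delta$ commutes with every $T$ on the list. It commutes with $\frl$ because $d$ and $d^*=[\del,R]$ do.
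\end{proof}

\section{Hodge decomposition for $\bar\fru$-cohomology, $\fru$-homology and Dirac cohomology}

Since $M$ may be infinite-dimensional, we need to check that $\Delta$ is diagonalizable. Let $I=\{i:\sigma_i=1\}$ and $J=\{j:\sigma_j=-1\}$. By \eqref{adj},
\[
d=a+b,\quad \del^*=a-b,\qquad\text{where}\quad
a=\sum_{i\in I}f_i\eps_i+c,\quad b=\sum_{j\in J}f_j\eps_j .
\]

\begin{lemma}\label{diag}
If $V$ is admissible, then $M$ is the direct sum of the eigenspaces of $\Delta$.
\end{lemma}

\begin{proof}
Averaging $\Delta=\{d,d^*\}$ and $\Delta=\{\del^*,\del\}$ gives $\Delta=\{a,a^*\}+\{b,b^*\}$. The operators $a$ and $a^*$ act on $V$ only through elements of $\frk$. Since $b^*=-\sum_{j\in J}e_j\iota_j$,
\[
\{b,b^*\}=-\sum_{j\in J}e_jf_j-\sum_{i,j\in J}[f_i,e_j]\,\eps_i\iota_j .
\]
Here $[f_i,e_j]\in\frk$. The first sum commutes with $K$, because it is formed from dual bases of the $K$-modules $\frp^+$ and $\frp^-$. So for every $K$-isotypic component $V(\tau)$, the self-adjoint operator $\Delta$ preserves the finite-dimensional space $V(\tau)\otimes\ext\fru$. These spaces span $M$.
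\end{proof}

We can now prove the theorem of Huang, Pand\v zi\'c and Renard.

\begin{thm}\label{main}
Let $(\frg,\frk)$ be a hermitian symmetric pair and $\frqq=\frl\oplus\fru$ a $\theta$-stable parabolic subalgebra with $\frl\subset\frk$ and $\frp^+\subset\fru$. Let $V$ be an admissible unitary $(\frg,K)$-module, and put $\caH=\Ker\Delta\subset M$. If $T$ is one of $d$, $\del$, $D$ or their adjoints, then:

(a) $\caH=\Ker T\cap\Ker T^*$;

(b) $\Ker T=\caH\oplus(\Ker T\cap\im T)$;

(c) if $T$ is one of $d,d^*,\del,\del^*$, then $\Ker T=\caH\oplus\im T$ and $M=\caH\oplus\im T\oplus\im T^*$.

\noindent Thus $\caH$ is a common space of harmonic representatives for Dirac cohomology, $\bar\fru$-cohomology and $\fru$-homology, and as $\frl$-modules
\[
H_D(\frg,\frl;V)\cong H^\cdot(\bar\fru,V)\otimes\bbC_{-\rho(\fru)}
\cong H_\cdot(\fru,V)\otimes\bbC_{-\rho(\fru)} .
\]
\end{thm}

\begin{proof}
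Replace $D$ by $D/2$, so that Corollary \ref{laplace} applies to $T$. Then $\langle\Delta x,x\rangle=\|Tx\|^2+\|T^*x\|^2$, which proves (a). In particular, $\caH$ is orthogonal to $\im T$ and to $\im T^*$.

The space $\Ker T$ is stable under $\Delta$, so by Lemma \ref{diag} it is spanned by eigenvectors of $\Delta$. Those with eigenvalue zero lie in $\caH$. If $Tx=0$ and $\Delta x=\lambda x$ with $\lambda\neq0$, then
\[
x=\lambda^{-1}(TT^*+T^*T)x=T(\lambda^{-1}T^*x)\in\im T .
\]
This proves (b). Note that we did not assume $T^2=0$.

If $T^2=0$, then $\im T$ is contained in $\Ker T$ and is orthogonal to $\im T^*$. Since $M=\caH\oplus\im\Delta$ and $\im\Delta\subset\im T+\im T^*$, we get (c).

Finally, $\caH$ is stable under $\frl$, and by (b) it maps isomorphically onto each of the three cohomologies. The twist comes from Lemma \ref{dirac}(b).
\end{proof}

This completes the proof. We add two remarks and a consequence.

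\begin{rmk}
In \cite{HPR}, the Clifford generators act by $\eps_i$ and $2\iota_i$, and the inner product on $\ext^m\fru$ is $2^m$ times ours. Multiplication by $2^{m/2}$ in degree $m$ is an isometric isomorphism from that spin module to ours. It carries the operators called $C$, $C^-$ and $\Delta$ there to $\sqrt2\,d$, $\sqrt2\,\del$ and $2\Delta$. So the decompositions and the harmonic space of Theorem \ref{main} are exactly those of \cite[Theorems 7.2, 7.3, 7.8]{HPR}. If $\frl=\frk$, then $D^*=-D$, so $\caH=\Ker D$ by (a). This gives \cite[Theorem 4.7]{HPR}.
\end{rmk}

\begin{rmk}\label{direct}
Formula \eqref{square} was used only to show that $\{d,d^*\}=\{\del,\del^*\}$, and this can also be checked directly. The difference of the two sides is $2\{a,b^*\}+2\{a,b^*\}^*$. We have $\{c,\iota_j\}=\sum_{i,k}c_{ijk}\eps_i\iota_k$, and for $j\in J$ only the terms with $i\in I$ and $k\in J$ can be nonzero. Hence
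\[
-\{a,b^*\}=\sum_{i\in I,\;k\in J}\Big([f_i,e_k]+\sum_{j\in J}c_{ijk}e_j\Big)\eps_i\iota_k .
\]
Each coefficient vanishes, since $[f_i,e_k]\in\frp^+$ and $B([f_i,e_k],f_j)=-c_{ijk}$.
\end{rmk}

The degeneration of the Hochschild--Serre spectral sequence \cite[Corollary 7.6, Remark 7.7]{HPR} follows in the same way.

\begin{cor}\label{hs}
Under the assumptions of Theorem \ref{main},
\[
H^m(\bar\fru,V)\cong\bigoplus_{p+q=m}H^p\big(\bar\fru\cap\frk,H^q(\frp^-,V)\big),
\]
and similarly for homology, with $\fru$ and $\frp^+$ in place of $\bar\fru$ and $\frp^-$.
\end{cor}

\begin{proof}
On $\bigoplus M^{p,q}$, the operators $a$ and $b$ have bidegrees $(1,0)$ and $(0,1)$. Hence $a^2=b^2=\{a,b\}=0$. This is the standard double complex of $\bar\fru=(\bar\fru\cap\frk)\ltimes\frp^-$, and the right hand side is its iterated cohomology $H(H(M,b),a)$ in degree $m$ \cite{HS}.

By Remark \ref{direct} we also have $\{a,b^*\}=0$, so $a$ and $a^*$ preserve $\Ker\{b,b^*\}$. The proof of Lemma \ref{diag} shows that $\{a,a^*\}$ and $\{b,b^*\}$ are diagonalizable. Apply the proof of Theorem \ref{main}(b) first to $b$ on $M$, and then to $a$ on $\Ker\{b,b^*\}$. This identifies the iterated cohomology with $\Ker\{a,a^*\}\cap\Ker\{b,b^*\}$. That space is $\caH$, since the two operators are nonnegative with sum $\Delta$. For homology, use $\del=a^*-b^*$.
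\end{proof}

\section{The role of the assumptions}

Admissibility and the inclusion $\frp^+\subset\fru$ are both assumed in Section 7 of \cite{HPR}. The following examples show that the theorem fails if either is dropped.

\begin{example}
Let $G=SL(2,\bbR)$ and $\frl=\frk$. Let $h,e,f$ be a standard basis of $\frg$ with $h\in\frk$, $e\in\frp^+$ and $f=\bar e$. Let $V=\bigoplus_{m\in2\bbZ}\bbC[x]\,v_m$, with the $\bbC[x]$-linear action
\[
hv_m=mv_m,\qquad ev_m=\tfrac12(1+m+ix)v_{m+2},\qquad fv_m=\tfrac12(1-m+ix)v_{m-2}.
\]
Make the summands orthogonal, and give each the inner product of $L^2[0,1]$. Then $h^*=h$ and $e^*=-f$, so $V$ is unitary. It is not admissible. Both $e$ and $f$ are injective, so $\Ker D=0$. However, $H^1(\bar\fru,V)\cong V/fV\neq0$.
\end{example}

\begin{example}
Let $G=SU(2,1)$ and $\frl=\frt$. Let $V$ be the totally degenerate limit of discrete series, which is irreducible and unitary with infinitesimal character $0$. By the Casselman--Osborne theorem \cite{CO}, the highest weight $\mu$ of any $K$-type in $H^\cdot(\frp^-,V)$ satisfies $\mu+\rho_\frk-\rho(\frp^+)=0$. This is impossible, because the left hand side is regular for $\frk$. So $H^\cdot(\frp^-,V)=0$. Corollary \ref{hs} and Theorem \ref{main}, applied to a Borel subalgebra containing $\frp^+$, now give $H_D(\frg,\frt;V)=0$. This space does not depend on the choice of Borel subalgebra.

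On the other hand, let $\frt\oplus\frn$ be a Borel subalgebra whose two simple roots are noncompact. Carayol \cite{C} showed that $H^1(\bar\frn,V)\neq0$; see also \cite[\S5.3]{L}. So the theorem fails for $\frn$, although $G$ is of hermitian type and $\frl$ is compact. Our proof breaks down at Proposition \ref{kahler}: the two simple root vectors do not commute, and the corresponding terms of $c$ have $\sigma_i+\sigma_j-\sigma_k=-3$.
\end{example}

\end{document}
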